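\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{ex}[Thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Spr}{\operatorname{Spr}}

\begin{document}

\title[Cells of translations]{On the Kazhdan--Lusztig cells of translations in affine Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be an extended affine Weyl group and let $t_\lambda\in W$ be the translation by a coweight $\lambda$. The powers of $t_\lambda$ eventually stay in one Kazhdan--Lusztig cell. We prove that in every type this happens from the second power on, and that the exponent $2$ is optimal. The two-sided cell so obtained is the one attached to the principal nilpotent orbit of the Levi subalgebra determined by $\lambda$, and each of its left cells contains a conjugate of $t_\lambda^2$. More generally, we attach to each face of a Weyl chamber an explicit convex set of alcoves which lies in a single right cell. The proof combines $j$-induction with the fact, valid in all Coxeter groups, that an element lies below each of its parabolic patterns in the two-sided preorder.
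\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Phi$ be an irreducible reduced root system with Weyl group $W_0$ and coweight lattice $X$. Let $W=W_0\ltimes X$ be the extended affine Weyl group and let $\mathfrak g$ be the complex simple Lie algebra with root system $\Phi^\vee$. Lusztig \cite{Lus89} constructed a bijection between the two-sided Kazhdan--Lusztig cells of $W$ and the nilpotent orbits of $\mathfrak g$. The based rings of these cells are now known, by the work of Bezrukavnikov--Ostrik \cite{BO04} and Xie \cite{Xie26}. These results do not tell us which cell contains a given element.

The translations $t_\lambda$, $\lambda\in X$, are a basic case of this problem. If $x$ is a translation, then $\ell(x^n)=n\ell(x)$, so its powers decrease in the left preorder. Since there are only finitely many left cells, there is a least integer $n(x)\geq1$ such that all $x^n$ with $n\geq n(x)$ lie in one left cell. Two questions arise: how large can $n(x)$ be, and which cell is reached?

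In type $A$ the answers follow from the description of cells by Shi \cite{Shi86} and Lusztig \cite{Lus85}. For regular $\lambda$ they follow from Shi's description of the lowest two-sided cell \cite{Shi87}. Qiu \cite{Qiu20} located certain translations in the second lowest two-sided cell, whose structure was recently determined by Xie--Zhou \cite{XZ26}; see also Parkinson \cite{Par26}. A remark in \cite[\S2]{Qiu20}, as we understand it, proposes the bound $n(x)\leq3$ for the classical types. The behaviour of Kazhdan--Lusztig theory far out in a given direction was studied by Lusztig \cite{Lus97} and Guilhot \cite{Gui07}.

In this paper we answer both questions for all types, by an argument which does not use the classification.

\subsection{Powers of a translation}

For $\lambda\in X$, put $\Phi_\lambda=\{\alpha\in\Phi\mid\alpha(\lambda)=0\}$ and let $W_\lambda$ be the stabilizer of $\lambda$ in $W_0$. Let $\cO_\lambda\subset\mathfrak g$ be the orbit of a principal nilpotent element of the Levi subalgebra with root system $\Phi_\lambda^\vee$. We write $\bc_\lambda$ for the two-sided cell attached to $\cO_\lambda$. It depends only on the orbit $W_0\lambda$.

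\begin{Thm}[Corollary \ref{powers} and Proposition \ref{sharp}]\label{introA}
For every $\lambda\in X$, the elements $t_\lambda^2,t_\lambda^3,\dots$ lie in one left cell and in one right cell, and their two-sided cell is $\bc_\lambda$. In particular
\[
n(x)\leq2
\]
for every translation $x$. Equality occurs in types $B_n$, $C_{2m}$, $D_n$, $E_6$, $E_7$, $E_8$ and $G_2$.
\end{Thm}

For the classical types the orbit can be read off from $\lambda=(\lambda_1,\dots,\lambda_n)$. Let $m$ be the number of zero entries and let $k_1,\dots,k_r$ be the multiplicities of the distinct nonzero values of $|\lambda_i|$. Up to the order of its parts, the partition of $\cO_\lambda$ is
\begin{equation}\label{partitions}
\begin{cases}
[2m,k_1,k_1,\dots,k_r,k_r]&\text{if }\Phi=B_n,\\
[2m+1,k_1,k_1,\dots,k_r,k_r]&\text{if }\Phi=C_n,\\
[2m-1,1,k_1,k_1,\dots,k_r,k_r]&\text{if }\Phi=D_n.
\end{cases}
\end{equation}
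In type $D_n$ the first two parts are omitted when $m=0$.

\begin{ex}
Let $\Phi=C_7$ and $\lambda=(3,-1,0,1,-3,1,0)$. Then $m=2$, $k_1=3$ and $k_2=2$. So $t_\lambda^n$ lies in the cell of the orbit $\cO_{[5,3,3,2,2]}\subset\mathfrak{so}(15,\mathbb C)$ for all $n\geq2$.
\end{ex}

\subsection{Shrunken faces}

Let $A_0$ be the fundamental alcove and fix $p\in A_0$. For $x\in W$ and $\alpha\in\Phi$, put
\[
k(x,\alpha)=\lfloor\alpha(xp)\rfloor-\lfloor\alpha(p)\rfloor .
\]
These are Shi's coordinates of the alcove $xA_0$. We define the \emph{shrunken face} of $\lambda$ by
\[
R(\lambda)=\{x\in W\mid k(x,\alpha)=0\text{ if }\alpha(\lambda)=0,\ \ k(x,\alpha)\geq2\text{ if }\alpha(\lambda)>0\}.
\]
It contains $t_\lambda^n$ for all $n\geq2$.

\begin{Thm}[Theorems \ref{face} and \ref{allcells}]\label{introB}
The set $R(\lambda)$ is contained in a single right cell of $\bc_\lambda$. Conversely, every right cell of $\bc_\lambda$ contains $R(\mu)$ for some $\mu\in W_0\lambda$.
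\end{Thm}

For regular $\lambda$ this is contained in \cite{Shi87}, where the bound $2$ can be replaced by $1$. Theorem \ref{introA} shows that it cannot be so replaced for general faces.

\begin{ex}
Let $\Phi=E_8$ and let $\lambda$ be the fundamental coweight with $\Phi_\lambda$ of type $A_4+A_3$. The orbit $\cO_\lambda$ has trivial component group. By Corollary \ref{count}, the $241920$ conjugates of $t_\lambda^2$ form a system of representatives for the left cells of $\bc_\lambda$.
\end{ex}

\subsection{Patterns}

Our main tool holds in any Coxeter group. Note that the product in it is not assumed to be reduced.

\begin{Thm}[Theorem \ref{pattern}]
Let $W_I$ be a standard parabolic subgroup of a Coxeter group. Suppose that $y$ is the shortest element of $yW_I$ and that $z$ is the shortest element of $W_Iz$. Then $yuz\leq_{LR}u$ for every $u\in W_I$.
\end{Thm}

Here $u$ is a pattern of $yuz$ in the sense of Billey--Braden \cite{BB03}, who used patterns to bound Kazhdan--Lusztig polynomials. In an affine Weyl group, an element has a pattern at every point of the apartment. Lusztig's description of his bijection by $j$-induction tells us which pattern is needed to reach $\bc_\lambda$. The main step is to show that two hyperplanes in each direction leave enough room for a point with this pattern.

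We do not determine the cell of the first power $t_\lambda$ for every $\lambda$. Theorem \ref{introB} gives it when no root takes the value $1$ on $\lambda$, and some further cases are treated in \S\ref{first}.

The plan of the paper is the following. In \S\ref{prelim} we fix notation and collect the known results that we use. Patterns are studied in \S\ref{patterns}. We find the two-sided cell of a shrunken face in \S\ref{twosided} and treat the one-sided cells in \S\ref{onesided}. In \S\ref{first} we show that the exponent $2$ is optimal.

\section{Notation and Preliminary Results}\label{prelim}

\subsection{Alcoves}

The group $W$ acts on $V=X\otimes\mathbb R$ by affine maps, and $\bar x\in W_0$ denotes the linear part of $x\in W$. By a \emph{hyperplane} we always mean one of the sets $H_{\alpha,j}=\{v\in V\mid\alpha(v)=j\}$ with $\alpha\in\Phi$ and $j\in\Z$. The fundamental alcove is $A_0=\{v\mid0<\alpha(v)<1\text{ for all }\alpha\in\Phi^+\}$.

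Let $S$ be the set of reflections in the walls of $A_0$ and let $W_a$ be the Coxeter group which they generate. Then $W=W_a\rtimes\Omega$, where $\Omega$ is the stabilizer of $A_0$. The length function and the Bruhat order are extended to $W$ as usual. The set $\cL(x)=\{s\in S\mid sx<x\}$ corresponds to the walls of $A_0$ which separate $A_0$ from $xA_0$. We have
\begin{equation}\label{length}
\ell(x^{-1}y)=\sum_{\alpha\in\Phi^+}|k(y,\alpha)-k(x,\alpha)|,
\qquad k(t_\lambda x,\alpha)=k(x,\alpha)+\alpha(\lambda).
\end{equation}

For a root subsystem $\Psi\subset\Phi$ with Weyl group $W(\Psi)$, let $W_a(\Psi)$ be the group generated by the reflections in the $H_{\alpha,j}$ with $\alpha\in\Psi$. It acts simply transitively on the components of the complement of these hyperplanes. We write $D(\Psi)$ for the component containing $A_0$.

For $v\in V$, put $\Psi_v=\{\alpha\in\Phi\mid\alpha(v)\in\Z\}$. Then $\Psi_{xv}=\bar x\Psi_v$ for $x\in W$. A point $v_0\in\overline{A_0}$ has \emph{type} $I\subsetneq S$ if its stabilizer in $W_a$ is $W_I$. In this case $u\mapsto\bar u$ is an isomorphism from $W_I$ onto $W(\Psi_{v_0})$. We use it to view $W_I$ as a reflection subgroup of $W_0$.

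\subsection{Kazhdan--Lusztig cells}

Let $\mathcal H$ be the Hecke algebra of $W$, with $(T_s+1)(T_s-q)=0$ for $s\in S$. We use the basis
\[
C_x=q^{-\ell(x)/2}\sum_{y\leq x}P_{y,x}(q)T_y
\]
of \cite{KL79}, and we write $c_x\in\Z[W]$ for the value of $C_x$ at $q=1$. The preorders $\leq_L$, $\leq_R$ and $\leq_{LR}$ are normalized so that the identity is maximal. Thus, for any $x$, the elements $c_y$ with $y\leq_{LR}x$ span a two-sided ideal of $\Z[W]$. Lusztig's function is denoted by $\ba$.

\begin{Prop}[\cite{KL79,Lus87,Lus03}]\label{basic}
Let $x,y\in W$ and $s\in S$.
\begin{enumerate}
\item If $\ell(xy)=\ell(x)+\ell(y)$, then $xy\leq_Rx$ and $xy\leq_Ly$.
\item We have $x\sim_{LR}x^{-1}$, and $x\leq_{LR}y$ implies $\ba(x)\geq\ba(y)$. If $\ba(x)=\ba(y)$, then each of the relations $x\leq_Ly$, $x\leq_Ry$, $x\leq_{LR}y$ implies the corresponding equivalence.
\item If $x\sim_Ry$, then $\cL(x)=\cL(y)$. If $sx>x$ and $\cL(x)\not\subset\cL(sx)$, then $sx\sim_Lx$.
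\item A left cell and a right cell of the same two-sided cell have a common element.
\item If $y\sim_Lx^{-1}$, then there is $z\sim_Ry$ such that $C_z$ occurs in $C_yC_x$ and $C_x$ occurs in $C_{y^{-1}}C_z$.
\end{enumerate}
\end{Prop}

Part (5) comes from the based ring, whose basis $\{\mathbf t_x\}$ has nonnegative structure constants. Indeed, let $d$ be the distinguished involution in the left cell of $y$. Then $\mathbf t_d$ occurs in $\mathbf t_{y^{-1}}\mathbf t_y$, and $\mathbf t_d\mathbf t_x=\mathbf t_x$. So $\mathbf t_x$ occurs in $\mathbf t_{y^{-1}}\mathbf t_z$ for some $\mathbf t_z$ which occurs in $\mathbf t_y\mathbf t_x$. Any such $z$ satisfies $z\sim_Ry$.

\subsection{Springer correspondence and $j$-induction}

For an element $e$ of a nilpotent orbit $\cO\subset\mathfrak g$, let $\cB_e$ be the Springer fiber. Let $\Spr(\cO)$ be the representation of $W_0$ attached to $\cO$ and the trivial local system. It occurs in the top cohomology of $\cB_e$, and it is trivial when $\cO$ is the principal orbit.

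Each irreducible representation of a finite Weyl group belongs to one two-sided cell, and each two-sided cell has one special representation \cite{Lus84}. Our normalization is that the trivial representation belongs to the cell $\{1\}$.

\begin{Prop}[{\cite[Theorem 4.8 and \S6]{Lus89}}]\label{bijection}
There is a bijection $\bc\mapsto\cO_\bc$ from the two-sided cells of $W$ to the nilpotent orbits of $\mathfrak g$ with the following properties.
\begin{enumerate}
\item We have $\ba(\bc)=\dim\cB_e$ for $e\in\cO_\bc$.
\item Every $\bc$ meets $W_I$ for some $I\subsetneq S$.
\item If $\bc'\subset\bc$ is a two-sided cell of $W_I$ with special representation $E$, then $j_{W_I}^{W_0}E=\Spr(\cO_\bc)$.
\end{enumerate}
\end{Prop}

In (3), the representation $E$ occurs in the restriction of $\Spr(\cO_\bc)$ to $W_I$. Taking $W_I=W_0$, we see that $\bc$ meets $W_0$ if and only if $\cO_\bc$ is special.

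\begin{Prop}[\cite{AL82,Lus04}]\label{induction}
If $e\in\cO_\lambda$, then $H^*(\cB_e)\simeq\Ind_{W_\lambda}^{W_0}\mathbf 1$ as $W_0$-modules. In particular, $\Spr(\cO_\lambda)$ occurs in $\Ind_{W_\lambda}^{W_0}\mathbf 1$.
\end{Prop}

\subsection{Induced Steinberg modules}

Let $Q_\lambda\subset X$ be the lattice spanned by $\Phi_\lambda^\vee$. Then $W_a(\Phi_\lambda)=W_\lambda\ltimes Q_\lambda$. A unitary character $\chi$ of $X/Q_\lambda$ defines a character $\varepsilon_\chi(t_\mu w)=\chi(\mu)\det(w)$ of $W_\lambda\ltimes X$. Put
\[
M_\chi=\Ind_{W_\lambda\ltimes X}^W\varepsilon_\chi .
\]

\begin{Prop}\label{kill}
If $\ba(x)>\ba(\bc_\lambda)$, then $c_x$ acts as zero on $M_\chi$.
\end{Prop}

\begin{proof}
After conjugation we may assume that $\lambda$ is dominant. Let $\mathcal H_\lambda\subset\mathcal H$ be the Bernstein subalgebra attached to $W_\lambda\ltimes X$. Let $M_{\chi,q}$ be the $\mathcal H$-module induced from the Steinberg character of $\mathcal H_\lambda$ twisted by $\chi$. The algebra $\mathcal H$ is free of finite rank over $\mathcal H_\lambda$. So $C_x$ acts on $M_{\chi,q}$ by a matrix of Laurent polynomials in $q^{1/2}$, and $M_{\chi,1}=M_\chi$.

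For real $q>1$ we use two known facts.
\begin{enumerate}
\item The module $M_{\chi,q}$ is a direct sum of simple tempered modules whose Kazhdan--Lusztig parameters have nilpotent part in $\cO_\lambda$ \cite[\S\S6--8]{KL87}.
\item A simple module with nilpotent parameter $e$ is annihilated by $C_x$ whenever $\ba(x)>\dim\cB_e$ \cite[Theorems 4.2 and 4.8]{Lus89}.
\end{enumerate}
Here the Steinberg module has principal nilpotent parameter, and it is annihilated by all $C_x$ with $x\notin\Omega$. By these facts our matrix vanishes for all $q>1$. Hence it vanishes at $q=1$.
\end{proof}

\section{Patterns and two-sided cells}\label{patterns}

\subsection{Patterns in Coxeter groups}

The following proof compares leading terms in the group ring. The same triangularity was used for symmetric groups by Raghavan--Samuel--Subrahmanyam \cite{RSS12}. The monotonicity \eqref{monotone} is a standard property of pattern maps; compare \cite{BB03}.

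\begin{Thm}\label{pattern}
Let $(W',S')$ be any Coxeter system and let $I\subset S'$. Suppose that $y,z\in W'$ satisfy $ys>y$ and $sz>z$ for all $s\in I$. Then $yuz\leq_{LR}u$ for every $u\in W'_I$.
\end{Thm}

\begin{proof}
We first show that, for $u',u\in W'_I$,
\begin{equation}\label{monotone}
u'<u\quad\Longrightarrow\quad yu'z<yuz .
\end{equation}
We may assume that $u=u's_\beta$, where $\beta$ is a positive root of $W'_I$ with $u'\beta>0$. By hypothesis, both $y$ and $z^{-1}$ send the positive roots of $W'_I$ to positive roots. So $\gamma=z^{-1}\beta$ is positive, and so is $(yu'z)\gamma=y(u'\beta)$. Hence $yuz=(yu'z)s_\gamma>yu'z$.

By \eqref{monotone}, the support of
\[
f=y\,c_u\,z=\sum_{u'\leq u}P_{u',u}(1)\,yu'z
\]
has $yuz$ as its greatest element. Write $f=\sum_xn_xc_x$. Since $yuz$ is in the support of $f$, there is $x\geq yuz$ with $n_x\neq0$. Choose such an $x$ maximal. By unitriangularity, the coefficient of $x$ in $f$ is $n_x$. So $x$ is in the support of $f$, and therefore $x=yuz$.

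On the other hand, $f$ lies in the two-sided ideal spanned by the $c_{x'}$ with $x'\leq_{LR}u$. Since $n_{yuz}\neq0$, we get $yuz\leq_{LR}u$.
\end{proof}

The statement remains true for $y,z$ in the extended group $W$. To see this, write $y=\omega y'$ and $z=z'\omega'$ with $\omega,\omega'\in\Omega$ and $y',z'\in W_a$, and apply Proposition \ref{basic}(1).

\subsection{Patterns at a point}

Let $v_0\in\overline{A_0}$ have type $I$, let $h\in W$ and put $v=hv_0$. The hyperplanes through $v$ cut $V$ into chambers. Each of these chambers contains exactly one of the alcoves $huA_0$, $u\in W_I$.

\begin{Def}\label{patterndef}
Let $y\in hW_I$ be the element such that $yA_0$ lies in the same chamber as $A_0$. The \emph{pattern of $x\in W$ at $v$} is the element $u\in W_I$ such that $yuA_0$ lies in the same chamber as $xA_0$.
\end{Def}

\begin{Cor}\label{point}
If $u$ is the pattern of $x$ at $v$, then $x\leq_{LR}u$.
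\end{Cor}

\begin{proof}
Put $z=(yu)^{-1}x$. Let $s\in I$ and let $H_s$ be its hyperplane. Both $yH_s$ and $yuH_s$ pass through $v$. The first does not separate $A_0$ from $yA_0$, so $ys>y$. The second does not separate $yuA_0$ from $xA_0$. Thus $H_s$ does not separate $A_0$ from $zA_0$, so $sz>z$. Now apply Theorem \ref{pattern}.
\end{proof}

Let $w_I$ denote the longest element of $W_I$. The next lemma is well known.

\begin{Lem}\label{finite}
Let $J\subset I\subsetneq S$. Let $E$ be an irreducible representation of $W_I$ which belongs to the two-sided cell $\bc'$ of $W_I$. If $E^{W_J}\neq0$, then $w_Jw_I\leq_{LR}\bc'$.
\end{Lem}

\begin{proof}
In our normalization, the cell modules are formed with the basis
\[
c_u^-=\sum_{u'\leq u}(-1)^{\ell(u)-\ell(u')}P_{u',u}(1)\,u'.
\]
If $us<u$, then $c_u^-s=-c_u^-$. So the natural map $\mathbb C[W_I]\to\Ind_{W_J}^{W_I}\mathbf 1$ kills $c_u^-$ unless $u$ is the shortest element of $uW_J$. By counting dimensions, the remaining $c_u^-$ are sent to a basis. Thus $\Ind_{W_J}^{W_I}\mathbf 1$ is filtered by the modules of the left cells which consist of shortest coset representatives.

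Since $E$ occurs in this induced module, $\bc'$ contains such a representative $u$. We have $\ell(w_Iw_J)=\ell(w_Iw_Ju^{-1})+\ell(u)$. Hence $w_Jw_I\sim_{LR}w_Iw_J\leq_Lu$ by Proposition \ref{basic}.
\end{proof}

\begin{Prop}\label{criterion}
Let $v=hv_0$ be as above, $\lambda\in X$ and $x\in W$. Let $E$ be an irreducible representation of $W_I$ which belongs to the two-sided cell $\bc'$. Assume that
\begin{enumerate}
\item $k(x,\alpha)=0$ for all $\alpha\in\Phi_\lambda$;
\item $\alpha(p)<\alpha(v)<\alpha(xp)$ for all $\alpha\in\Psi_v$ with $\alpha(\lambda)>0$;
\item $E$ has a nonzero vector fixed by $W_I\cap W_{\bar h^{-1}\lambda}$, the intersection being taken in $W_0$.
\end{enumerate}
Then $x\leq_{LR}\bc'$.
\end{Prop}

\begin{proof}
Let $y$ and $u$ be as in Definition \ref{patterndef}. By (1) and (2), a hyperplane through $v$ separates $A_0$ from $xA_0$ if and only if it does not contain $v-\lambda$. In that case $v-\lambda$ lies on the same side as $A_0$, hence on the same side as $yA_0$.

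Now apply $y^{-1}$. The point $v'=v_0-\bar y^{-1}\lambda$ lies in the closure of the $W_I$-chamber containing $A_0$. So its stabilizer in $W_I$ is $W_J$ for some $J\subset I$. The hyperplanes separating $A_0$ from $uA_0$ are those which contain $v_0$ but not $v'$. They correspond to the reflections of $W_I$ which are not in $W_J$. Therefore $u=w_Jw_I$.

In $W_0$ we have $W_J=W_I\cap W_{\bar y^{-1}\lambda}$. Since $y\in hW_I$, this group is conjugate in $W_I$ to the group in (3). So $E^{W_J}\neq0$. Corollary \ref{point} and Lemma \ref{finite} give $x\leq_{LR}w_Jw_I\leq_{LR}\bc'$.
\end{proof}

\section{The two-sided cell of a shrunken face}\label{twosided}

\subsection{An upper bound for the $\ba$-function}

\begin{Prop}\label{upper}
If $k(x,\alpha)=0$ for all $\alpha\in\Phi_\lambda$, then $\ba(x)\leq\ba(\bc_\lambda)$.
\end{Prop}

\begin{proof}
The hypothesis says that $xA_0\subset D(\Phi_\lambda)$. Let $g\in W_a(\Phi_\lambda)$ with $g\neq1$. Then $gxA_0\not\subset D(\Phi_\lambda)$, so some reflecting hyperplane of $W_a(\Phi_\lambda)$ separates $gxA_0$ from $A_0$. Multiplying $gx$ on the left by this reflection shortens it. Hence $x$ is the unique shortest element of $W_a(\Phi_\lambda)x$. Equivalently, $z=x^{-1}$ is the unique shortest element of $zW_a(\Phi_\lambda)$.

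Choose coset representatives for $W_\lambda\ltimes X$ in $W$ which include $z$. They give a basis of $M_\chi$. The coefficient of $z\otimes1$ in $c_z(1\otimes1)$ is
\[
\sum_{g\in W_\lambda\ltimes X}P_{zg,z}(1)\,\varepsilon_\chi(g).
\]
The average of this finite sum over all unitary characters $\chi$ of $X/Q_\lambda$ is
\[
\sum_{g\in W_a(\Phi_\lambda)}P_{zg,z}(1)\det(\bar g)=1.
\]
So $c_z$ acts nontrivially on some $M_\chi$. By Proposition \ref{kill}, we have $\ba(x)=\ba(z)\leq\ba(\bc_\lambda)$.
\end{proof}

\subsection{The choice of a point}

Choose a base $\Delta$ of $\Phi$ for which $\lambda$ is dominant. Define $\nu\in X$ by
\[
\alpha(\nu)=\begin{cases}0&\text{if }\alpha(\lambda)=0,\\1&\text{if }\alpha(\lambda)>0,\end{cases}
\qquad\alpha\in\Delta .
\]
For every root $\alpha$, the integers $\alpha(\nu)$ and $\alpha(\lambda)$ have the same sign.

\begin{Lem}\label{height}
If $x\in R(\lambda)$ and $\alpha(\lambda)>0$, then $k(x,\alpha)\geq\alpha(\nu)+1$.
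\end{Lem}

\begin{proof}
We use induction on $\alpha(\nu)$. The case $\alpha(\nu)=1$ holds by the definition of $R(\lambda)$.

Suppose that $\alpha(\nu)\geq2$. The coweight $\nu$ grades the simple Lie algebra with root system $\Phi$, and the part of positive degree is generated by the part of degree one. So $\alpha=\beta+\gamma$ for two roots with $\beta(\nu),\gamma(\nu)\geq1$. Since $\lfloor a+b\rfloor-\lfloor a\rfloor-\lfloor b\rfloor\in\{0,1\}$ for all real numbers $a,b$, we get
\[
k(x,\alpha)\geq k(x,\beta)+k(x,\gamma)-1\geq\beta(\nu)+\gamma(\nu)+1=\alpha(\nu)+1.\qedhere
\]
\end{proof}

\begin{Prop}\label{lower}
If $x\in R(\lambda)$, then $x\leq_{LR}\bc_\lambda$.
\end{Prop}

\begin{proof}
By Proposition \ref{bijection}, there are $I\subsetneq S$ and a two-sided cell $\bc'\subset\bc_\lambda$ of $W_I$ whose special representation $E$ occurs in the restriction of $\Spr(\cO_\lambda)$. By Proposition \ref{induction}, $E$ occurs in the restriction of $\Ind_{W_\lambda}^{W_0}\mathbf 1$ to $W_I$. Mackey's formula then gives $w\in W_0$ such that
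\begin{equation}\label{mackey}
E^{W_I\cap W_{w\lambda}}\neq0.
\end{equation}

Let $v_0\in\overline{A_0}$ have type $I$ and put $\Psi=\Psi_{w^{-1}v_0}$. Then $W(\Psi)=w^{-1}W_Iw$ in $W_0$. Choose $g\in W_a(\Psi)$ such that the point $\eta=gw^{-1}v_0$ lies in the closure of $D(\Psi)$. We set
\[
h=t_\nu gw^{-1},\qquad v=hv_0=\eta+\nu .
\]
Since $\bar g\in W(\Psi)$, we have $\Psi_v=\Psi_\eta=\Psi$. We now check the three conditions of Proposition \ref{criterion}.

Condition (1) is part of the definition of $R(\lambda)$.

For (2), let $\alpha\in\Psi$ with $\alpha(\lambda)>0$ and put $j=\lfloor\alpha(p)\rfloor$. On $D(\Psi)$ we have $j<\alpha<j+1$. So the integer $\alpha(\eta)$ is $j$ or $j+1$. Since $\alpha(\nu)\geq1$, Lemma \ref{height} gives
\[
j+1\leq\alpha(v)\leq j+1+\alpha(\nu)\leq j+k(x,\alpha)=\lfloor\alpha(xp)\rfloor .
\]
As $xp$ lies on no hyperplane, it follows that $\alpha(p)<\alpha(v)<\alpha(xp)$.

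For (3), note that $\bar h^{-1}\lambda=(w\bar g^{-1}w^{-1})\,w\lambda$ and that $w\bar g^{-1}w^{-1}\in W_I$. So $W_I\cap W_{\bar h^{-1}\lambda}$ is conjugate in $W_I$ to the group in \eqref{mackey}.

Proposition \ref{criterion} now shows that $x\leq_{LR}\bc'$, and $\bc'\subset\bc_\lambda$.
\end{proof}

\begin{Thm}\label{face}
The set $R(\lambda)$ is contained in a single right cell of $\bc_\lambda$.
\end{Thm}

\begin{proof}
Let $x\in R(\lambda)$. Propositions \ref{upper} and \ref{lower} give $\ba(x)\leq\ba(\bc_\lambda)$ and $x\leq_{LR}\bc_\lambda$. By Proposition \ref{basic}(2), we have $x\in\bc_\lambda$.

For all large $n$ and every $\alpha\in\Phi$, the integer $k(x,\alpha)$ lies between $0$ and $k(t_{n\lambda},\alpha)=n\alpha(\lambda)$. By \eqref{length} we get $\ell(t_{n\lambda})=\ell(x)+\ell(x^{-1}t_{n\lambda})$, so $t_{n\lambda}\leq_Rx$. Both elements lie in $R(\lambda)\subset\bc_\lambda$. Hence $x\sim_Rt_{n\lambda}$ for all large $n$, and any two elements of $R(\lambda)$ lie in the same right cell.
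\end{proof}

\begin{Cor}\label{powers}
The elements $t_\lambda^n$, $n\geq2$, lie in one left cell and in one right cell of $\bc_\lambda$. If no root takes the value $1$ on $\lambda$, the same is true for $n\geq1$.
\end{Cor}

\begin{proof}
These elements lie in $R(\lambda)$, and their inverses lie in $R(-\lambda)$.
\end{proof}

Recall that $x\in W$ is \emph{straight} if $\ell(x^n)=n\ell(x)$ for all $n\geq1$.

\begin{Cor}
Let $x$ be straight and let $N\geq1$ be such that $x^N=t_\lambda$ is a translation. Then the elements $x^n$, $n\geq2N$, lie in one left cell and in one right cell of $\bc_\lambda$.
\end{Cor}

\begin{proof}
Proposition \ref{basic}(1) gives $t_\lambda^n\leq_Lx^n\leq_Lt_\lambda^2$, and likewise for $\leq_R$. Apply Corollary \ref{powers}.
\end{proof}

\begin{ex}
Let $\Phi=C_2$, so that $A_0=\{\frac12>v_1>v_2>0\}$. Let $s_0,s_1,s_2$ be the reflections in the walls $2v_1=1$, $v_1=v_2$ and $v_2=0$. Take $\lambda=\nu=(\frac12,\frac12)$. Then $\cO_\lambda=\cO_{[2,2,1]}$ and $\ba(\bc_\lambda)=2$.

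In the proof of Proposition \ref{lower} we may take $I=\{s_0,s_2\}$, $\eta=(\frac12,0)$ and $v=(1,\frac12)$. The hyperplanes through $v$ are $2v_1=2$ and $2v_2=1$. Both separate $A_0$ from $A_0+2\lambda$. So the pattern of $t_\lambda^2$ at $v$ is $s_0s_2$, which has $\ba$-value $2$. On the other hand $t_\lambda\in s_0s_1s_0\Omega$, so $\ba(t_\lambda)=1$.
\end{ex}

\section{The one-sided cells}\label{onesided}

We first show that the elements of $\bc_\mu$ which are far out in the direction of $\mu$ all lie in the shrunken face.

\begin{Prop}\label{strip}
Let $\mu\in X$ and let $z_1,z_2,\dots$ be elements of $\bc_\mu$. Suppose that $k(z_i,\alpha)\to+\infty$ for every root $\alpha$ with $\alpha(\mu)>0$. Then $z_i\in R(\mu)$ for all large $i$.
\end{Prop}

\begin{proof}
Put $D=D(\Phi_\mu)$. We must show that $z_iA_0\subset D$ for large $i$. Suppose not. Since $D$ has finitely many walls, we may pass to a subsequence and assume that one wall $H$ of $D$ separates $D$ from every $z_iA_0$.

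Choose $x\in W$ such that $xA_0\subset D$ and $H$ is a wall of $xA_0$. The translation $t_\mu$ preserves $D$ and $H$. Replacing $x$ by $t_{m\mu}x$ with $m$ large, we may assume that $x\in R(\mu)$. Put
\[
g=x^{-1}t_{2\mu}x=t_{2\bar x^{-1}\mu},\qquad y_i=x^{-1}z_i .
\]
By Corollary \ref{powers}, we have $g\in\bc_\mu$.

For large $i$ and every root $\alpha$, the sequence
\[
0,\quad k(x,\alpha),\quad k(t_{2\mu}x,\alpha),\quad k(z_i,\alpha)
\]
is monotone. Indeed, its first three terms vanish when $\alpha(\mu)=0$, and it is increasing when $\alpha(\mu)>0$. By \eqref{length}, we obtain
\[
\ell(z_i)=\ell(x)+\ell(y_i),\qquad\ell(y_i)=\ell(g)+\ell(g^{-1}y_i).
\]
So $z_i\leq_Ly_i\leq_Rg$. As $z_i$ and $g$ both lie in $\bc_\mu$, Proposition \ref{basic}(2) gives $y_i\sim_Rg$. Hence $\cL(y_i)=\cL(g)$.

However, the wall $x^{-1}H$ of $A_0$ separates $A_0$ from $y_iA_0$ and does not separate it from $gA_0$. This is a contradiction.
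\end{proof}

For $x\in W$, let $x^+$ be the dominant coweight in the $W_0$-orbit of $x(0)$.

\begin{Lem}\label{support}
If $C_z$ occurs in $C_yC_x$, then $\varpi(z^+)\leq\varpi(y^+)+\varpi(x^+)$ for every fundamental weight $\varpi$ of $\Phi$.
\end{Lem}

\begin{proof}
The function $N(x)=\varpi(x^+)=\max_{w\in W_0}\varpi(wx(0))$ satisfies $N(yx)\leq N(y)+N(x)$, because $yx(0)=y(0)+\bar y\,x(0)$. It is also monotone for the Bruhat order, because this order induces the dominance order on $W_0\backslash W/W_0$ \cite{Lus83}.

The product $C_yC_x$ is a linear combination of elements $T_{y'x'}$ with $y'\leq y$ and $x'\leq x$. So $z\leq y'x'$ for some such pair, and $N(z)\leq N(y')+N(x')\leq N(y)+N(x)$.
\end{proof}

\begin{Thm}\label{allcells}
Every right cell of $\bc_\lambda$ contains $R(\mu)$ for some $\mu\in W_0\lambda$.
\end{Thm}

\begin{proof}
Let $\Gamma$ be a right cell of $\bc_\lambda$ and let $\Gamma_1$ be the right cell containing $R(\lambda)$. By Proposition \ref{basic}(4), there is an element $y\in\Gamma\cap\Gamma_1^{-1}$.

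For each $n\geq2$ we have $y\sim_Lt_{n\lambda}^{-1}$. Proposition \ref{basic}(5) gives $z_n\in\Gamma$ such that $C_{z_n}$ occurs in $C_yC_{t_{n\lambda}}$ and $C_{t_{n\lambda}}$ occurs in $C_{y^{-1}}C_{z_n}$. Applying Lemma \ref{support} to both products, we see that $z_n^+-t_{n\lambda}^+$ is bounded independently of $n$.

Since $W_0$ is finite, there is $\mu\in W_0\lambda$ such that $z_n(0)-n\mu$ is bounded along a subsequence. Along this subsequence we have $k(z_n,\alpha)=n\alpha(\mu)+O(1)$ for every root $\alpha$. As $\bc_\mu=\bc_\lambda$, Proposition \ref{strip} shows that $\Gamma$ meets $R(\mu)$. By Theorem \ref{face}, it contains $R(\mu)$.
\end{proof}

\begin{Cor}\label{count}
The conjugacy class of $t_\lambda^2$ is contained in $\bc_\lambda$ and meets every left cell and every right cell of $\bc_\lambda$. It meets each of them exactly once in either of the following cases:
\begin{enumerate}
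\item $\cO_\lambda$ is the minimal nonzero orbit;
\item the centralizer of $e\in\cO_\lambda$ in the adjoint group is connected.
\end{enumerate}
\end{Cor}

\begin{proof}
The conjugacy class is $\{t_{2\mu}\mid\mu\in W_0\lambda\}$. So the first assertion follows from Theorems \ref{face} and \ref{allcells}, applied to $\lambda$ and to $-\lambda$.

For the second it suffices to know that $\bc_\lambda$ has $|W_0/W_\lambda|$ left cells. In case (1) the number of left cells is $|W_0|/2$ by \cite{XZ26}. In general, the left cells correspond to the orbits of the centralizer of $e$ on a finite set whose cardinality is the Euler characteristic of $\cB_e$; see \cite{BO04} and \cite[Theorems 3.3 and 4.4]{Xie26}. In case (2) this action is trivial. The Euler characteristic is $|W_0/W_\lambda|$ by Proposition \ref{induction}, since $\cB_e$ has no odd cohomology.
\end{proof}

\section{The first power}\label{first}

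We begin with a case in which it is not necessary to pass to the square.

\begin{Prop}
If $\lambda$ is dominant and $\cO_\lambda$ is special, then $t_\lambda\in\bc_\lambda$ and $n(t_\lambda)=1$.
\end{Prop}

\begin{proof}
We apply Proposition \ref{criterion} with $v_0=0$, $W_I=W_0$, $h=x=t_\lambda$ and $E=\Spr(\cO_\lambda)$. The cell of $W_0$ to which $E$ belongs is contained in $\bc_\lambda$, by Proposition \ref{bijection}(3).

Condition (1) is clear, and (3) follows from Proposition \ref{induction}. If $\alpha(\lambda)>0$, then $\alpha$ is a positive root. So $\alpha(p)<1\leq\alpha(\lambda)<\alpha(p+\lambda)$, which is (2).

Thus $t_\lambda\leq_{LR}\bc_\lambda$, and Proposition \ref{upper} gives $t_\lambda\in\bc_\lambda$. Finally, $t_\lambda^n\leq_Lt_\lambda$ implies $t_\lambda^n\sim_Lt_\lambda$ by Proposition \ref{basic}(2).
\end{proof}

\begin{Prop}\label{sharp}
Let $\tilde\alpha$ be the highest root of $\Phi$. We have $n(t_\lambda)=2$ in each of the following cases:
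\begin{enumerate}
\item $\Phi$ is of type $D_n$ $(n\geq4)$, $E_6$, $E_7$, $E_8$ or $G_2$, and $\lambda=\tilde\alpha^\vee$;
\item $\Phi$ is of type $B_n$ $(n\geq2)$, or of type $C_n$ with $n$ even, and $\lambda$ is the minuscule fundamental coweight.
\end{enumerate}
\end{Prop}

\begin{proof}
The cells which meet $W_0$ are those of the special orbits. By Corollary \ref{powers}, it therefore suffices to show that the cell of $t_\lambda$ meets $W_0$ and that $\cO_\lambda$ is not special.

In case (1) we have $t_\lambda=s_0s_{\tilde\alpha}>s_{\tilde\alpha}$, where $s_0$ is the reflection in $H_{\tilde\alpha,1}$. Since $\lambda$ is dominant, $\cL(t_\lambda)=\{s_0\}$. The set $\cL(s_{\tilde\alpha})$ is nonempty and does not contain $s_0$. So $t_\lambda\sim_Ls_{\tilde\alpha}\in W_0$ by Proposition \ref{basic}(3). In the five types, the orbit $\cO_\lambda$ is respectively
\[
[2n-5,2,2,1],\qquad A_5,\qquad D_6,\qquad E_7,\qquad A_1 .
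\]

In case (2) there is $\omega\in\Omega$ with $\omega(0)=\lambda$. Then $t_\lambda\in\omega W_0$, so its cell meets $W_0$. By \eqref{partitions}, the partition of $\cO_\lambda$ is $[2n-2,1,1]$ for $\Phi=B_n$ and $[n,n,1]$ for $\Phi=C_n$.

None of these orbits is special; see \cite[\S6.3 and \S8.4]{CM93}.
\end{proof}

In case (1) the translation lies in $W_a$. So the bound $n(x)\leq2$ is optimal for the non-extended affine Weyl groups as well.

\begin{thebibliography}{RSS12}

\bibitem[AL82]{AL82} D. Alvis and G. Lusztig, \emph{On Springer's correspondence for simple groups of type $E_n$ $(n=6,7,8)$}, Math. Proc. Cambridge Philos. Soc. 92 (1982), 65--78.

\bibitem[BO04]{BO04} R. Bezrukavnikov and V. Ostrik, \emph{On tensor categories attached to cells in affine Weyl groups II}, Adv. Stud. Pure Math. 40 (2004), 101--119.

\bibitem[BB03]{BB03} S. Billey and T. Braden, \emph{Lower bounds for Kazhdan--Lusztig polynomials from patterns}, Transform. Groups 8 (2003), 321--332.

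\bibitem[CM93]{CM93} D. H. Collingwood and W. M. McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

\bibitem[Gui07]{Gui07} J. Guilhot, \emph{On the determination of Kazhdan--Lusztig cells in affine Weyl groups with unequal parameters}, arXiv:math/0702272.

\bibitem[KL79]{KL79} D. Kazhdan and G. Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. 53 (1979), 165--184.

\bibitem[KL87]{KL87} D. Kazhdan and G. Lusztig, \emph{Proof of the Deligne--Langlands conjecture for Hecke algebras}, Invent. Math. 87 (1987), 153--215.

\bibitem[Lus83]{Lus83} G. Lusztig, \emph{Singularities, character formulas, and a $q$-analog of weight multiplicities}, Ast\'erisque 101--102 (1983), 208--229.

\bibitem[Lus84]{Lus84} G. Lusztig, \emph{Characters of reductive groups over a finite field}, Ann. of Math. Stud. 107, Princeton University Press, 1984.

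\bibitem[Lus85]{Lus85} G. Lusztig, \emph{The two-sided cells of the affine Weyl group of type $\tilde A_n$}, Math. Sci. Res. Inst. Publ. 4, Springer, 1985, 275--283.

\bibitem[Lus87]{Lus87} G. Lusztig, \emph{Cells in affine Weyl groups II}, J. Algebra 109 (1987), 536--548.

\bibitem[Lus89]{Lus89} G. Lusztig, \emph{Cells in affine Weyl groups IV}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 36 (1989), 297--328.

\bibitem[Lus97]{Lus97} G. Lusztig, \emph{Periodic $W$-graphs}, Represent. Theory 1 (1997), 207--279.

\bibitem[Lus03]{Lus03} G. Lusztig, \emph{Hecke algebras with unequal parameters}, CRM Monogr. Ser. 18, Amer. Math. Soc., 2003.

\bibitem[Lus04]{Lus04} G. Lusztig, \emph{An induction theorem for Springer's representations}, Adv. Stud. Pure Math. 40 (2004), 253--259.

\bibitem[Par26]{Par26} J. Parkinson, \emph{Lusztig's asymptotic algebra and a cell factorisation for the second lowest two-sided cell in type $\tilde B_n$}, arXiv:2610.25771.

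\bibitem[Qiu20]{Qiu20} Y. Qiu, \emph{Some translations in the second lowest two-sided cell of an affine Weyl group}, arXiv:2012.13221.

\bibitem[RSS12]{RSS12} K. N. Raghavan, P. Samuel and K. V. Subrahmanyam, \emph{RSK bases and Kazhdan--Lusztig cells}, Ann. Inst. Fourier 62 (2012), 525--569.

\bibitem[Shi86]{Shi86} J.-Y. Shi, \emph{The Kazhdan--Lusztig cells in certain affine Weyl groups}, Lecture Notes in Math. 1179, Springer, 1986.

\bibitem[Shi87]{Shi87} J.-Y. Shi, \emph{A two-sided cell in an affine Weyl group}, J. London Math. Soc. (2) 36 (1987), 407--420; II, ibid. 37 (1988), 253--264.

\bibitem[Xie26]{Xie26} X. Xie, \emph{The based rings of affine Weyl groups}, arXiv:2612.41218.

\bibitem[XZ26]{XZ26} X. Xie and Q. Zhou, \emph{Number of left cells in the second lowest two-sided cell}, arXiv:2610.35795.

\end{thebibliography}

\end{document}
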